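\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}
\def\xx{\boldsymbol{x}}
\def\yy{\boldsymbol{y}}
\def\zz{\boldsymbol{z}}
\def\zero{\boldsymbol{0}}
\def\KG{\operatorname{KG}}
\def\cd{\operatorname{cd}}
\def\alt{\operatorname{alt}}

\title{The alternative Kneser coloring lemma\\ in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Hajiabolhassan, and Meunier ({\em European Journal of Combinatorics}, 2017) extended Chen's alternative Kneser coloring lemma to categorical products of general Kneser graphs. We prove their theorem for Kneser hypergraphs of every uniformity $r$, prime or not. When the number of colors matches the bound given by the colorability defect, we also strengthen its conclusion. For graphs, we find a whole path of colorful subgraphs along which the two sides get exchanged. For $r\geq 3$, we show that the coloring is governed by a system of blocks in a single factor. As consequences, we determine the circular chromatic number of a family of Kneser hypergraphs and of their products, and we characterize the hypergraphs attaining K\v{r}\'i\v{z}'s bound for $r\geq 3$.
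\end{abstract}

\maketitle

\section{Introduction}

The topological lower bounds on the chromatic number, which go back to Lov\'asz~\cite{Lo78}, force patterns in the colorings that attain them. An especially precise pattern is given by the {\em alternative Kneser coloring lemma} of Chen~\cite{Ch11}. Color the $k$-subsets of $[n]$ with $t=n-2k+2$ colors so that disjoint sets get distinct colors. Then $[n]$ splits into two $(k-1)$-sets $S,T$ and $t$ elements $a_1,\ldots,a_t$ such that $S\cup\{a_\gamma\}$ and $T\cup\{a_\gamma\}$ both have color $\gamma$, for every $\gamma$. For $k\geq2$, these $2t$ sets form a copy of $K^*_{t,t}$, the graph $K_{t,t}$ minus a perfect matching, and each of its sides carries all the colors. Chen deduced that the circular chromatic number of a Kneser graph equals its chromatic number, as conjectured in~\cite{JHS97}. A shorter proof is given in~\cite{CLZ13}. Alishahi, Hajiabolhassan, and Meunier~\cite[Theorem 5]{AHM17} then found such a $K^*_{t,t}$ in every optimal coloring of a categorical product of Kneser graphs of ``nice'' hypergraphs. Our purpose is to improve this last theorem. \\

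Let $\HH$ be a hypergraph and let $r\geq 2$. The {\em Kneser hypergraph} $\KG^r(\HH)$ has the edges of $\HH$ as vertices, and its edges are the sets of $r$ pairwise disjoint edges of $\HH$. A {\em proper $t$-coloring} of it is thus a map $c:E(\HH)\to[t]$ with no $r$ pairwise disjoint edges of the same color. We write $\KG^r(n,k)$ when $\HH$ consists of all $k$-subsets of $[n]$. The {\em colorability defect} $\cd_r(\HH)$ is the least number of vertices left uncovered by $r$ disjoint sets containing no edge. We have
\begin{equation}\label{eq:kriz}
(r-1)\,\chi(\KG^r(\HH))\geq\cd_r(\HH).
\end{equation}
This is due to Alon, Frankl, and Lov\'asz~\cite{AFL86} for $\KG^r(n,k)$, to Dol'nikov~\cite{Do88} for $r=2$, and to K\v{r}\'i\v{z}~\cite{Kr92} in general. It was refined with the alternation number in~\cite{AH15} and extended to products in~\cite{HM16}. Meunier~\cite{Me14} proved a colorful version of zig-zag type for prime $r$. To our knowledge, no counterpart of Chen's lemma has been published for $r\geq 3$.

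In Section~\ref{sec:main}, we prove the theorem of Alishahi, Hajiabolhassan, and Meunier for every $r$ (Theorem~\ref{thm:main}). Here is its simplest instance.

\begin{corollary}\label{cor:usual}
Let $r\geq 2$, let $k,t\geq1$, and let $n=(r-1)t+r(k-1)$. For every proper $t$-coloring of $\KG^r(n,k)$, there is a partition of $[n]$ into sets $S_1,\ldots,S_r$ of size $k-1$ and sets $R_1,\ldots,R_t$ of size $r-1$ such that $S_i\cup\{a\}$ has color $\gamma$ for all $i\in[r]$, $\gamma\in[t]$, and $a\in R_\gamma$.
\end{corollary}

The proof in~\cite{AHM17} counts alternating chains modulo $2$. We instead label pairs of comparable vectors, which makes Dold's theorem sufficient. As for graphs, the result determines circular chromatic numbers (Section~\ref{subsec:circ}). \\

The two other main results strengthen the conclusion when the bound that is attained is~\eqref{eq:kriz}. Section~\ref{sec:path} is of interest already for graphs: the pair $(S,T)$ can be chosen so that it can be turned into $(T,S)$, one vertex at a time, with Chen's pattern present at every step (Theorem~\ref{thm:path}). This may be compared with~\cite[Theorem 3]{AHM17}, which holds for all proper colorings, but whose path consists of subgraphs with $t$ vertices rather than $2t$. \\

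In Section~\ref{sec:cd}, we use this path to show that colorings are rigid as soon as $r\geq 3$. One factor of the product contains disjoint blocks $B_\gamma$ of sizes $rk_\gamma-1$, and, within limits that we specify, an edge can get color $\gamma$ only if it has at least $k_\gamma$ vertices in $B_\gamma$ (Theorem~\ref{thm:blocks}). This characterizes equality in~\eqref{eq:kriz} for $r\geq3$. The corresponding problem for $r=2$ was raised in~\cite[Section 6]{AHM17}.

Such blocks are familiar in the case of a single complete $k$-uniform hypergraph. The extremal colorings for $k=2$ were described by Xu, Yang, and Zhang~\cite{XYZ19}. Following a question in~\cite{GGMS25}, Kan, Lu, and Yuan~\cite{KLY26} studied stability and extremal colorings for fixed $k$ and $t$. We claim no novelty for this case when $r$ is large compared with $k$. The point of Theorem~\ref{thm:blocks} is that it applies to arbitrary hypergraphs, to products, and to every $r\geq3$.

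\section{Topological tools}\label{sec:tools}

\subsection{Tuples, alternation, and products}

Hypergraphs are finite and have no empty edge. We write $\HH[Y]$ for the hypergraph on $Y$ formed by the edges contained in $Y$. We abbreviate $Y\cup\{a\}$ and $Y\setminus\{a\}$ to $Y+a$ and $Y-a$.

An {\em $r$-tuple} of a set $V$ is a sequence $\xx=(X_1,\ldots,X_r)$ of pairwise disjoint, possibly empty, subsets of $V$, called its {\em rows}. A vertex is {\em covered} if it lies in a row, and $|\xx|$ is the number of covered vertices. We write $\xx\preceq\yy$ if $X_i\subseteq Y_i$ for all $i$, and $\zero$ for the tuple with empty rows. A tuple is {\em $\HH$-free} if no row contains an edge of $\HH$. If $V$ is linearly ordered, list the covered vertices in increasing order. Then $\alt(\xx)$ is the number of maximal runs of this list lying in a single row.

We call a hypergraph $\HH$ with $n$ vertices {\em $(r,d)$-nice} if its vertices can be ordered so that every $\HH$-free $r$-tuple $\xx$ satisfies $\alt(\xx)\leq n-d$, with equality only if $|\xx|=n-d$. This holds in particular when $\cd_r(\HH)\geq d$, and it is preserved when $d$ decreases. A hypergraph $\HH$ that is nice in the sense of~\cite{AHM17} is $(2,\chi(\KG^2(\HH)))$-nice and has no edge of size one.

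{\em Throughout the paper}, $\HH_1,\ldots,\HH_s$ are hypergraphs on pairwise disjoint ordered sets $V_1,\ldots,V_s$. We put $V=\bigcup_jV_j$, $n_j=|V_j|$, and $n=|V|$. We denote by $\HH$ the hypergraph on $V$ whose edges are the sets $e_1\cup\cdots\cup e_s$ with $e_j\in E(\HH_j)$. Then $\KG^r(\HH)$ is the $r$-uniform categorical product of the $\KG^r(\HH_j)$'s. (The product used in~\cite{HM16} has additional edges, so its proper colorings are proper in our sense.) The word {\em free} alone means $\HH$-free, and $\xx^j$ is the trace of $\xx$ on $V_j$.

\subsection{A $\Z_r$-Tucker lemma for intervals}

Let $r$ be a prime and index the rows by $\Z_r$. Let $P$ be the poset of nonzero $r$-tuples of $V$. Let $I$ be the set of pairs $(\xx,\yy)\in P^2$ with $\xx\preceq\yy$, where $(\xx,\yy)\leq(\xx',\yy')$ if $\xx'\preceq\xx\preceq\yy\preceq\yy'$. The group $\Z_r$ acts freely on $P$ and on $I$ by shifting the rows. The next lemma is the $\Z_r$-Tucker lemma of Ziegler~\cite{Zi02} and Meunier~\cite{Me11}, with $I$ in place of $P$.

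\begin{lemma}\label{lem:tucker}
Suppose that each element of $I$ is given a sign in $\Z_r$, and either a level in $[m]$ or a color in $[t]$. Suppose that signs are equivariant, that levels and colors are invariant, and that
\begin{itemize}
\item comparable elements with the same level have the same sign,
\item no chain contains $r$ elements with the same color and pairwise distinct signs.
\end{itemize}
Then $m+(r-1)t\geq n$.
\end{lemma}

\begin{proof}
The labeling is an equivariant simplicial map from the order complex of $I$ to the join $\Z_r^{*m}*(\partial\Delta^{r-1})^{*t}$, which is a free $\Z_r$-complex of dimension $m+(r-1)t-1$. The order complex of the interval poset of a poset is homeomorphic to that of the poset~\cite{Wa88}. The order complex of $P$ subdivides $\Z_r^{*n}$ and is thus $(n-2)$-connected. By Dold's theorem~\cite{Dold83}, an $(n-2)$-connected $\Z_r$-complex has no equivariant map to a free $\Z_r$-complex of dimension less than $n-1$.
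\end{proof}

\section{The alternative Kneser coloring lemma for hypergraphs}\label{sec:main}

\subsection{The statement}

Let $c$ be a proper $t$-coloring of $\KG^r(\HH)$. A {\em crown} is a free $r$-tuple $\xx$ whose uncovered vertices can be partitioned into sets $R_1,\ldots,R_t$ of size $r-1$ so that
$$X_i+a\ \mbox{ contains an edge of color $\gamma$}\qquad\mbox{for all $i\in[r]$, $\gamma\in[t]$, and $a\in R_\gamma$.}$$

\begin{theorem}\label{thm:main}
Let $r\geq 2$ and $t\geq 1$, with $t\geq 2$ if $s\geq 2$. If $\HH_1,\ldots,\HH_s$ are $(r,(r-1)t)$-nice, then every proper $t$-coloring of the product $\KG^r(\HH)$ has a crown.
\end{theorem}

Given a crown, choose for all $i$, $\gamma$, and $a\in R_\gamma$ an edge $e_{i,a}\subseteq X_i+a$ of color $\gamma$. The edges $e_{i,a}$ and $e_{i',a'}$ are disjoint whenever $i\neq i'$ and $a\neq a'$. Since $a\in e_{i,a}$, the chosen edges are all distinct if $\HH$ has no edge of size one. For $r=2$, they then form a $K^*_{t,t}$ with all colors on each side. This is~\cite[Theorem 5]{AHM17}, apart from its case $t=1$, which only says that the product has at least two vertices. Corollary~\ref{cor:usual} is the case of one complete hypergraph, whose defect is $n-r(k-1)$.

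We give an application first. The proof is in Section~\ref{subsec:proof}.

\subsection{Circular chromatic number}\label{subsec:circ}

For $p\geq 2q\geq 2$, a {\em $(p,q)$-coloring} of a hypergraph maps its vertices to $\Z_p$ so that each edge has two vertices whose images are at circular distance at least $q$. The {\em circular chromatic number} $\chi_c$ is the infimum of $p/q$ over such colorings; see~\cite{BMS09}. A proper $t$-coloring with $t\geq2$ is a $(t,1)$-coloring.

\begin{corollary}\label{cor:circ}
Let $r,t\geq 2$ and let $\HH_1,\ldots,\HH_s$ be $(r,(r-1)t)$-nice. Then $\chi_c(\KG^r(\HH))\geq t$. If moreover some $\KG^r(\HH_j)$ is $t$-colorable, then
$$\chi_c(\KG^r(\HH))=\min_j\chi_c(\KG^r(\HH_j))=t.$$
In particular, $\chi_c(\KG^r(n,k))=\frac{n-r(k-1)}{r-1}$ whenever this number is an integer larger than $1$.
\end{corollary}

\begin{proof}
Suppose that $f$ is a $(p,q)$-coloring of $\KG^r(\HH)$ with $p<tq$. Cut $\Z_p$ into consecutive intervals $J_1,\ldots,J_t$ with at most $q$ elements each, and give color $\gamma$ to $e$ if $f(e)\in J_\gamma$. This coloring is proper, so it has a crown. Choose edges $e_{i,a}$ as above.

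Some $J_\gamma$ has fewer than $q$ elements. Move into it the first element of $J_{\gamma+1}$, with indices modulo $t$; that interval is nonempty because the $e_{i,a}$'s use all colors. The new coloring is proper, and the only changes are from $\gamma+1$ to $\gamma$. No $e_{i,a}$ changes its color, because an $e_{i,a}$ of color $\gamma+1$ is disjoint from $r-1$ pairwise disjoint edges of color $\gamma$. Now $J_{\gamma+1}$ has fewer than $q$ elements, so the operation can be repeated forever. Every $t$ steps rotate all the intervals by one position. Hence every edge eventually changes its color, a contradiction.

The other statements follow, since a coloring of a factor induces one of the product.
\end{proof}

The integrality condition cannot be dropped from the equality $\chi_c=\chi$, whatever the value of $k$.

\begin{proposition}\label{prop:nondiv}
Let $k\geq1$, $r\geq k+2$, $t\geq 3$, and $n=(r-1)(t-1)+r(k-1)+1$. Then $\chi_c(\KG^r(n,k))\leq t-\frac12$, while $\chi(\KG^r(n,k))\geq t$.
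\end{proposition}

\begin{proof}
The second inequality follows from~\eqref{eq:kriz}. Partition $[n]$ into a set $K$ of size $rk-1$ and sets $L_2,\ldots,L_{2t-2}$, where $|L_i|$ is $1$ for even $i$ and $r-2$ for odd $i$. Fix a $k$-subset $K_0$ of $K$. A $k$-subset of $K$ gets color $0$ if it meets $K_0$, and color $1$ otherwise. Any other $k$-set gets a color $i$ such that it meets $L_i$. Pairwise disjoint sets include at most $k$ sets of color $0$, at most $r-2$ of color $1$, at most $r-1$ with a color in $\{0,1\}$, and at most $|L_i|$ of color $i\geq2$. Hence the colors of $r$ pairwise disjoint sets never lie within two consecutive elements of $\Z_{2t-1}$. As $2t-1\geq5$, this is a $(2t-1,2)$-coloring.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Fix a proper $t$-coloring $c$ of $\KG^r(\HH)$ and put $d=(r-1)t$. Call a tuple $\xx$ {\em $(i,\gamma)$-complete} if there are distinct uncovered vertices $a_\ell$, for $\ell\neq i$, such that each $X_\ell+a_\ell$ contains an edge of color $\gamma$.

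\begin{lemma}\label{lem:konig}
{\rm (a)} If $\xx$ is a crown and $a\in R_\gamma$, then every edge contained in $X_i+a$ has color $\gamma$.

{\rm (b)} Let $\xx$ be a free $r$-tuple with $d$ uncovered vertices, such that $X_i+a$ contains an edge for every $i$ and every uncovered $a$. If $\xx$ is $(i,\gamma)$-complete for all $i$ and $\gamma$, then it is a crown.
\end{lemma}

\begin{proof}
(a) If an edge in $X_i+a$ had a color $\delta\neq\gamma$, the other rows and $R_\delta$ would complete it to $r$ disjoint edges of color $\delta$.

(b) For a color $\gamma$, join the index $i$ to the uncovered vertex $a$ if $X_i+a$ contains an edge of color $\gamma$. This bipartite graph has no matching of size $r$, and for each $i$ it has a matching of size $r-1$ missing $i$. By K\H{o}nig's theorem, it has a vertex cover $R_\gamma$ of size $r-1$. Every maximum matching saturates $R_\gamma$, so $R_\gamma$ contains no index $i$. Thus $a\in R_\gamma$ whenever some $X_i+a$ contains an edge of color $\gamma$. The $R_\gamma$'s therefore cover the $d$ uncovered vertices, and so they partition them. An edge contained in $X_i+a$ with $a\in R_\gamma$ can then only have color $\gamma$.
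\end{proof}

We treat the alternation and the defect together. Let $h$ be one of the two functions $\alt(\cdot)$ and $|\cdot|$. Both are monotone and satisfy $1\leq h(\zz)\leq|\zz|$ for $\zz\neq\zero$. Consider the condition
\begin{equation}\tag{N}\label{eq:N}
\begin{array}{c}
\mbox{for all $j$, every $\HH_j$-free $r$-tuple $\zz$ of $V_j$ satisfies $h(\zz)\leq n_j-d$,}\\
\mbox{with equality only if $|\zz|=n_j-d$.}
\end{array}
\end{equation}
For $h=\alt$, this is the hypothesis of Theorem~\ref{thm:main}. For $h=|\cdot|$, it says that $\cd_r(\HH_j)\geq d$ for all $j$.

An $r$-tuple $\xx$ of $V$ is {\em tight at $j$} if $\xx^j$ is $\HH_j$-free with $h(\xx^j)=|\xx^j|=n_j-d$, and if for each $\ell\neq j$ the tuple $\xx^\ell$ covers $V_\ell$ and has an edge of $\HH_\ell$ in every row. A tight tuple is free and has $d$ uncovered vertices. By~\eqref{eq:N}, adding any of them to any row creates an edge of $\HH$.

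When $h=|\cdot|$, every crown is tight. Indeed, each row contains no edge of some $\HH_j$, and any $j$ for which this happens is such that $V_j$ contains all the uncovered vertices.

Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:tight}
If~\eqref{eq:N} holds, and if $t\geq 2$ or $s=1$, then there is a tight crown.
\end{proposition}

The proof has three parts. The first two cover all prime values of $r$.

\begin{proof}[Proof of Proposition~\ref{prop:tight} when $r$ is prime, and $s=1$ or $d>r$]
Condition~\eqref{eq:N} gives $n_j\geq d$. If $n=d$, then $s=1$, the tuple $\zero$ is tight, and every vertex forms an edge. Each color appears on at most $r-1$ of these $d$ edges, so $\zero$ is a crown. Assume from now on that $n>d$.

We use the levels and signs introduced in~\cite{HM16}. For $\xx\in P$, let $A_j(\xx)$ be the set of $i\in\Z_r$ such that $X_i$ contains an edge of $\HH_j$. Thus $\xx$ is free exactly when $\bigcap_jA_j(\xx)=\varnothing$. Put $v(\xx)=\sum_jv_j(\xx)$, where
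$$v_j(\xx)=\begin{cases}|\xx^j| & \mbox{if $A_j(\xx)=\Z_r$,}\\
|A_j(\xx)|+\max\{h(\zz):\ \zz\preceq\xx^j,\ \zz\mbox{ is $\HH_j$-free}\} & \mbox{otherwise.}\end{cases}$$
An $\HH_j$-free $\zz\preceq\xx^j$ misses a vertex of each row indexed by $A_j(\xx)$, so $v_j(\xx)\leq|\xx^j|$. It follows that $v_j$ is monotone. Moreover, $v_j(\xx)>0$ exactly when $\xx^j\neq\zero$.

\begin{claim}\label{claim:top}
A free $\xx\in P$ satisfies $1\leq v(\xx)\leq n-d$, and $v(\xx)=n-d$ if and only if $\xx$ is tight.
\end{claim}

\begin{proof}
Let $q\geq1$ be the number of sets $A_j(\xx)$ different from $\Z_r$. These $q$ sets have empty intersection, so their sizes add up to at most $(q-1)r$. By~\eqref{eq:N},
$$v(\xx)\leq n-qd+(q-1)r=n-d-(q-1)(d-r).$$
If $q\geq2$, then $s\geq2$, so $d>r$ and $v(\xx)<n-d$. If $q=1$, the exceptional set $A_j(\xx)$ is empty, and $v(\xx)=h(\xx^j)+\sum_{\ell\neq j}|\xx^\ell|$. By~\eqref{eq:N}, this equals $n-d$ exactly when $\xx$ is tight at $j$.
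\end{proof}

Since $r$ is prime, there is an equivariant map from the nonempty proper subsets of $\Z_r$ to $\Z_r$. If some $A_j(\xx)$ is nonempty and proper, let $\varepsilon(\xx)$ be the image of the first such set. Otherwise, take the first $j$ with $\xx^j\neq\zero$, and let $\varepsilon(\xx)$ be the index of the row containing the first covered vertex of $V_j$. The map $\varepsilon$ is equivariant.

\begin{claim}\label{claim:sign}
If $\xx\preceq\yy$ and $v(\xx)=v(\yy)$, then $A_j(\xx)=A_j(\yy)$ for all $j$, and $\varepsilon(\xx)=\varepsilon(\yy)$.
\end{claim}

\begin{proof}
We have $v_j(\xx)=v_j(\yy)$ for all $j$. If $A_j(\yy)=\Z_r$, this forces $\xx^j=\yy^j$. Otherwise, both terms defining $v_j$ are monotone, so $A_j(\xx)=A_j(\yy)$. The first $j$ with a nonzero trace is also the same for $\xx$ and $\yy$. Finally, suppose that $A_j(\yy)=\varnothing$ and $\xx^j\neq\zero$. Then $h(\xx^j)=h(\yy^j)$, which is impossible if the first covered vertices of $\xx^j$ and $\yy^j$ lie in rows with different indices.
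\end{proof}

We now label the pairs $(\xx,\yy)\in I$. Each choice is made for one pair in each orbit and extended equivariantly.
\begin{enumerate}
\item[(L1)] If $\xx$ is not free, choose a row $X_i$ and an edge $e\subseteq X_i$. Use sign $i$ and color $c(e)$.
\item[(L2)] If $\xx$ is free and not tight, use sign $\varepsilon(\xx)$ and level $v(\xx)\in[n-d-1]$.
\item[(L3)] If $\xx$ is tight and $\yy\neq\xx$, choose an index $i$, a vertex $a\in Y_i\setminus X_i$, and an edge $e\subseteq X_i+a$. Use sign $i$ and color $c(e)$.
\item[(L4)] If $\xx=\yy$ is tight and is not a crown, choose $i$ and $\gamma$ such that $\xx$ is not $(i,\gamma)$-complete, which Lemma~\ref{lem:konig}(b) allows. Use sign $i$ and color $\gamma$.
\end{enumerate}

\begin{claim}\label{claim:colors}
No chain of $I$ consists of $r$ pairs with the same color $\gamma$ and distinct signs.
\end{claim}

\begin{proof}
Suppose that there is such a chain, and let $\yy$ be the second entry of its largest pair. A pair labeled by (L1) or (L3) with sign $i$ provides an edge of color $\gamma$ in $Y_i$. As $c$ is proper, some pair $(\xx,\xx)$ of the chain is labeled by (L4), say with sign $i$. It is minimal in $I$, so every other pair of the chain has a first entry $\xx'\preceq\xx$. This entry is free, and it is tight because the pair has a color. Hence $|\xx'|=|\xx|$, so $\xx'=\xx$ and the pair is labeled by (L3). We thus get, for each $\ell\neq i$, a vertex $a_\ell\in Y_\ell\setminus X_\ell$ such that $X_\ell+a_\ell$ contains an edge of color $\gamma$. Then $\xx$ is $(i,\gamma)$-complete, contrary to (L4).
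\end{proof}

If there were no tight crown, all pairs would be labeled. By Claims~\ref{claim:sign} and~\ref{claim:colors}, Lemma~\ref{lem:tucker} would give $(n-d-1)+d\geq n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight} when $r=t=2$]
For each $j$, define a graph $\Gamma_j$ on the ordered pairs of disjoint edges of $\HH_j$. Join $(e,f)$ and $(e',f')$ if $e=e'$, or if $f=f'$, or if there is a $2$-tuple $(S,T)$ of $V_j$, tight for $\HH_j$ alone and with uncovered vertices $a$ and $b$, such that
$$e\subseteq S+a,\qquad f\subseteq T+b,\qquad e'\subseteq S+b,\qquad f'\subseteq T+a.$$
The reversal $(e,f)\mapsto(f,e)$ is an automorphism of $\Gamma_j$. Suppose that it fixes no component. Color the components with $1$ and $2$ so that reversal changes the color. Give each edge $e$ of $\HH_j$ the common color of the pairs $(e,f)$, or color $1$ if there is no such pair. This is a proper $2$-coloring of $\KG^2(\HH_j)$. It has no tight crown, because of the third kind of adjacency. This contradicts the case $s=1$. Hence each $\Gamma_j$ contains a path from some pair to its reversal.

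Following these paths, one factor after the other, gives a sequence of pairs of disjoint edges of $\HH$ that ends at the reversal of its first term. At some step $(E,F)\to(E',F')$ we have $c(E)\neq c(E')$, and hence $c(E)=c(F')$ and $c(F)=c(E')$. This step is of the third kind, in some factor $j$ and for some $(S,T)$. Add $E\setminus V_j$ to $S$, and the other vertices of $V\setminus V_j$ to $T$. The result is a tight crown.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight} when $r$ is composite]
Write $r=uw$ with $u,w\geq2$. By induction, the proposition holds for $u$ and $w$, with either choice of $h$. We run the classical reduction~\cite{AFL86,Kr92,HM16} and examine its case of equality. Put $d'=(u-1)t$ and $d''=(w-1)t$, so that $d=wd'+d''$.

Let $\GG_j$ be the hypergraph on $V_j$ whose edges are the sets $Y$ such that every $\HH_j$-free $u$-tuple $\zz$ of $Y$ has $h(\zz)<|Y|-d'$. Build $\GG$ from the $\GG_j$'s as $\HH$ is built from the $\HH_j$'s. If $Y$ is an edge of $\GG$, the factors of $\HH[Y]$ satisfy~\eqref{eq:N} for $u$, and there is no tight $u$-tuple. By induction, $Y$ contains $u$ disjoint edges of $\HH$ with a common color. Let $c'(Y)$ be such a color. Then $c'$ is a proper $t$-coloring of $\KG^w(\GG)$.

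Let $(Y_1,\ldots,Y_w)$ be a $\GG_j$-free $w$-tuple of $V_j$. Each $Y_i$ has an $\HH_j$-free $u$-tuple $\zz_i$ with $h(\zz_i)\geq|Y_i|-d'$. For any such choice, the rows of the $\zz_i$'s form an $\HH_j$-free $r$-tuple $\zz$, and
\begin{equation}\label{eq:chain}
n_j-d\ \geq\ h(\zz)\ \geq\ \sum_ih(\zz_i)\ \geq\ \sum_i|Y_i|-wd'.
\end{equation}
To check the middle inequality for $h=\alt$, keep one vertex in each run of each $\zz_i$: consecutive kept vertices lie in different rows of $\zz$. By~\eqref{eq:chain}, we have $\cd_w(\GG_j)\geq d''$. Hence $c'$ has a crown. The following claim completes the proof.

\begin{claim}\label{claim:refine}
Let $\yy$ be any crown of $c'$, with classes $R'_\gamma$ contained in $V_j$. Then $c$ is proper on each $\KG^u(\HH[Y_i])$ and has a crown there that is tight at $j$. For any choice of such crowns, with classes $R^i_\gamma$, their $r$ rows form a tight crown of $c$, with classes $R'_\gamma\cup\bigcup_iR^i_\gamma$.
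\end{claim}

To prove the claim, note first that for all $i$ and $\gamma$,
\begin{equation}\label{eq:rest}
R'_\gamma\cup\textstyle\bigcup_{\ell\neq i}Y_\ell\ \mbox{ contains $(w-1)u$ disjoint edges of $\HH$ of color $\gamma$.}
\end{equation}
So $c$ is proper on $\KG^u(\HH[Y_i])$. Since $|\yy^j|=n_j-d''$, all inequalities in~\eqref{eq:chain} are equalities for $\yy^j$, whatever the choice of the $\zz_i$'s. By~\eqref{eq:N}, we get $h(\zz)=|\zz|=n_j-d$, and so $h(\zz_i)=|\zz_i|=|Y_i\cap V_j|-d'$. Thus $\HH_j[Y_i\cap V_j]$ satisfies~\eqref{eq:N} for $u$. For each $\ell\neq j$, pick an edge of $\GG_\ell$ in $Y_i$. Apply the induction hypothesis on the union of $Y_i\cap V_j$ and these edges. The crown obtained can only be tight at $j$. Adding the remaining vertices of $Y_i$ to its first row gives a crown of $\HH[Y_i]$ that is tight at $j$.

Now choose such a crown in each $Y_i$, and let $\xx$ be the $r$-tuple formed by their rows. It is tight at $j$, by the equalities just noted. Let $X\subseteq Y_i$ be a row of $\xx$ and let $a\in R'_\gamma$. The set $X+a$ contains an edge, say of color $\delta$. With the other rows in $Y_i$ and with $R^i_\delta$, we get $u$ disjoint edges of color $\delta$ in $Y_i+a$. By~\eqref{eq:rest}, this forces $\delta=\gamma$.

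Finally, fix a color $\gamma$ and omit one row of $\xx$, lying in $Y_i$. Match the other rows in $Y_i$ with $R^i_\gamma$. For each $\ell\neq i$, match the rows in $Y_\ell$ with $R^\ell_\gamma$ and one vertex of $R'_\gamma$, using a different vertex for each $\ell$. This verifies the completeness condition of Lemma~\ref{lem:konig}(b), so $\xx$ is a crown. Its classes are as stated by Lemma~\ref{lem:konig}(a).
\end{proof}

A crown obtained as in Claim~\ref{claim:refine} will be called a {\em refinement} of $\yy$.

\section{A path of crowns}\label{sec:path}

Two distinct crowns are {\em adjacent} if deleting one covered vertex from each of them leaves the same tuple. Say that the second crown arises from $\xx$ by deleting $b$ from $X_i$ and putting $b'$ in row $\ell$. If $\ell=i$, only one row changes, and we speak of an {\em exchange}. If $\ell\neq i$, then $b'=b$, because $X_\ell+b'$ contains no edge, and we speak of a {\em transfer}. Two crowns are {\em equivalent} if they are equal or joined by a sequence of adjacent crowns. The {\em shift} of $(X_1,\ldots,X_r)$ is $(X_r,X_1,\ldots,X_{r-1})$.

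\begin{theorem}\label{thm:path}
Let $r$ be a prime and let $t\geq1$, with $t\geq 3$ if $s\geq2$. If $\cd_r(\HH_j)\geq(r-1)t$ for all $j$, then every proper $t$-coloring of $\KG^r(\HH)$ has a crown that is equivalent to its shift.
\end{theorem}

\begin{proof}
We have $s=1$ or $d>r$. We keep the notation of the first part of the proof of Proposition~\ref{prop:tight}, with $h=|\cdot|$. Crowns exist. If $n-d\leq1$, any two of them are equal or adjacent. So assume that $n-d\geq2$ and that the theorem fails. Then $\Z_r$ acts freely on the equivalence classes of crowns. Hence there is an equivariant map $\eta$ from the crowns to $\Z_r$ that is constant on each class.

Call $\zz\in P$ {\em special} if $v(\zz)=n-d-1$ and $\zz\preceq\xx$ for some crown $\xx$. If $\xx$ is tight at $j$, then $A_j(\zz)=\varnothing$. Moreover, $A_\ell(\zz)=\Z_r$ for all $\ell\neq j$, since otherwise $v(\zz)\leq n-2d+r-1\leq n-d-2$. Therefore $|\zz|=v(\zz)=n-d-1$. This has two consequences. First, the crowns above $\zz$ are pairwise adjacent. Second, if $\zz'$ is comparable with $\zz$ and $v(\zz')=v(\zz)$, then Claim~\ref{claim:sign} gives $|\zz'|=v(\zz')$, and so $\zz'=\zz$.

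For every special $\zz$, redefine $\varepsilon(\zz)$ as the common value of $\eta$ on the crowns above $\zz$. The map $\varepsilon$ is still equivariant and still satisfies Claim~\ref{claim:sign}. Complete the rules (L1)--(L4) with the following one.
\begin{enumerate}
\item[(L5)] If $\xx=\yy$ is a crown, use sign $\eta(\xx)$ and level $n-d-1$.
\end{enumerate}
Any other pair of level $n-d-1$ that is comparable with such an $(\xx,\xx)$ has a special first entry below $\xx$, so its sign is $\eta(\xx)$. Claim~\ref{claim:colors} is unaffected. All of $I$ is now labeled, and Lemma~\ref{lem:tucker} gives the contradiction $(n-d-1)+d\geq n$.
\end{proof}

\subsection*{Remark}
The theorem fails for $r=s=t=2$. Let $\HH_1$ and $\HH_2$ each consist of two vertices, both of which are edges, and color the product by its first coordinate. There are exactly two crowns. Each is the shift of the other, and they are not adjacent.

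\section{Hypergraphs $\HH$ such that $(r-1)\chi(\KG^r(\HH))=\cd_r(\HH)$}\label{sec:cd}

\subsection{Block systems}

A {\em block system} consists of pairwise disjoint sets $B_1,\ldots,B_t$ with $|B_\gamma|=rk_\gamma-1$, where the $k_\gamma$'s are positive integers. A set {\em fits} $\gamma$ if it has at least $k_\gamma$ vertices in $B_\gamma$. No $r$ disjoint sets fit the same $\gamma$, so a coloring in which every edge fits its color is proper. For $r\geq3$, there is a converse.

\begin{theorem}\label{thm:blocks}
Let $r\geq 3$ and $t\geq1$, with $t\geq3$ if $s\geq2$. Assume that $\cd_r(\HH_j)\geq(r-1)t$ for all $j$, and let $c$ be a proper $t$-coloring of $\KG^r(\HH)$. Then there are an index $j$, a block system in $V_j$, and a partition $W_1,\ldots,W_r$ of $V\setminus V_j$, each part of which contains an edge of every $\HH_\ell$ with $\ell\neq j$, such that the following hold.
\begin{enumerate}
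\item[(i)] Every edge of $\HH_j$ fits some color.
\item[(ii)] Every set with $k_\gamma$ vertices in some $B_\gamma$, and $k_\delta-1$ vertices in each other $B_\delta$, contains an edge of $\HH_j$.
\item[(iii)] If an edge $e$ of $\HH$ lies in some $V_j\cup W_i$ and satisfies $|e\cap B_\delta|\leq k_\delta+r-2$ for all $\delta$, then $e$ fits $c(e)$.
\end{enumerate}
If every $\HH_\ell$ with $\ell\neq j$ is a complete uniform hypergraph, then {\rm(iii)} holds without the condition $e\subseteq V_j\cup W_i$.
\end{theorem}

For $s=1$, the $W_i$'s are empty. The inequalities in (iii) hold automatically when $|e\cap V_j|\leq r$, and they cannot be relaxed (Section~\ref{subsec:sharp}). Item (i) and inequality~\eqref{eq:kriz} give the characterization announced in the introduction.

\begin{corollary}\label{cor:char}
Let $r\geq3$ and $t\geq1$, and let $\HH$ be any hypergraph with $\cd_r(\HH)=(r-1)t$. Then $\chi(\KG^r(\HH))=t$ if and only if the vertex set of $\HH$ contains a block system $B_1,\ldots,B_t$ such that every edge fits some color.
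\end{corollary}

\subsection{Proof of Theorem~\ref{thm:blocks}}

We work under the hypotheses of the theorem, with $h=|\cdot|$, so all crowns are tight. For $Y\subseteq V$, let $C(Y)$ be the set of colors of the edges of $\HH$ contained in $Y$.

\begin{lemma}\label{lem:moves}
Let $\xx$ be a crown that is tight at $j$, let $b\in X_i$, and let $\ell\neq i$.

{\rm (a)} If $\gamma\in C(X_\ell+b)$ and $a\in R_\gamma$, then replacing $X_i$ by $X_i-b+a$ and $R_\gamma$ by $R_\gamma-a+b$ gives a crown.

{\rm (b)} If moving $b$ from $X_i$ to $X_\ell$ gives a tight tuple, then this tuple is a crown. This is the case when $b\in V_j$ and $C(X_\ell+b)=\varnothing$.
\end{lemma}

\begin{proof}
(a) Denote the new rows and classes by $X'_m$ and $R'_\delta$. For every $\delta$, the rows other than $X'_i$ can be matched with $R'_\delta$ so as to produce $r-1$ disjoint edges of color $\delta$; for $\delta=\gamma$, match $X_\ell$ with $b$. Hence $X'_i$ contains no edge. As $X_\ell+b$ contains an edge, $b$ lies in $V_j$, and the new tuple is tight. The same matchings show that an edge in $X'_i+a'$, with $a'$ uncovered, can have color $\delta$ only if $a'\in R'_\delta$. So $X'_i$ has the property required of a row of a crown. It remains to consider an edge in $X_m+b$ with $m\neq i$. If it had a color $\delta\neq\gamma$, the other new rows and $R_\delta$ would complete it to $r$ disjoint edges of color $\delta$.

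(b) Let $a\in R_\gamma$. By tightness, $X_i-b+a$ contains an edge, which has color $\gamma$ by Lemma~\ref{lem:konig}(a). The other rows have lost nothing. The last assertion is immediate from the definition of tightness.
\end{proof}

For any vertex $b$, the set $C(X_\ell+b)$ has at most one element and is the same for all rows $X_\ell$ not containing $b$. For uncovered $b$, this is Lemma~\ref{lem:konig}(a). For covered $b$, either all these sets are empty, or Lemma~\ref{lem:moves}(a) uncovers $b$ without changing these rows. The {\em type} of $b$ is the element of this set, or $0$ if the set is empty. Types are determined by any two rows of the crown.

For $\gamma\in[t]$, let $B_\gamma\subseteq V_j$ be the set of vertices of type $\gamma$. The {\em profile} of a set $Y$ is the vector $(|Y\cap B_\gamma|)_{\gamma\in[t]}$. A crown is {\em balanced} if all its rows have the same profile. The next lemma is where $r\geq3$ matters.

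\begin{lemma}\label{lem:types}
Equivalent crowns define the same types, and their $i$th rows have the same profile for every $i$.
\end{lemma}

\begin{proof}
It is enough to consider adjacent crowns. An exchange keeps at least two rows, so it keeps the types. In both crowns, the uncovered set consists of $r-1$ vertices of each type $\gamma\in[t]$. Hence the two exchanged vertices have the same type.

Consider a transfer of $b$ from $X_i$ to $X_\ell$. The vertex $b$ has type $0$. A third row $X_m$ is unchanged, so the vertices outside $X_m$ keep their types. For $g\in X_m$, we have
$$C(X_i-b+g)\subseteq C(X_i+g)=C(X_\ell+g)\subseteq C(X_\ell+b+g).$$
The first and last sets both give the new type of $g$, so all four are equal.
\end{proof}

\begin{lemma}\label{lem:balanced}
There is a balanced crown.
\end{lemma}

\begin{proof}
We use induction on $r$. For prime $r$, apply Theorem~\ref{thm:path} and Lemma~\ref{lem:types}. Otherwise, write $r=uw$ with $w$ prime, and define $\GG$ and $c'$ as in the last part of the proof of Proposition~\ref{prop:tight}.

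The edges of $\GG_\ell$ are now the sets $Y$ with $\cd_u(\HH_\ell[Y])>d'$, so they are closed under taking supersets in $V_\ell$. Let $\yy$ be a crown of $c'$ that is tight at $j$. Then all factors of $\HH[Y_i]$ have defect at least $d'$, with equality only for the $j$th one. Hence every crown of $\HH[Y_i]$ is tight at $j$ and can be used in a refinement. Changing the crown in one $Y_i$ keeps at least two rows of the refinement. So all refinements of $\yy$ define the same types, which we call the types of $\yy$.

We check that adjacent crowns $\yy,\yy'$ of $c'$ have the same types and the same row profiles. For an exchange, $\yy$ and $\yy'$ have a common row, so they have refinements with two common rows, and the types agree. By Claim~\ref{claim:refine}, both uncovered sets consist of $w-1$ vertices of each type $\gamma\in[t]$, so the profiles agree. For a transfer, we have $Y'_\ell=Y_\ell+b$ for some $\ell$. Take a crown $(S_1,\ldots,S_u)$ of $\HH[Y_\ell]$. No $S_m+b$ contains an edge, for otherwise $Y'_\ell$ would contain $u$ disjoint edges of the same color, contrary to Claim~\ref{claim:refine}. Thus $b$ has type $0$, and adding $b$ to any $S_m$ gives a crown of $\HH[Y'_\ell]$. Any vertex $g$ lies outside $S_1$ or outside $S_2$. Adding $b$ to the other of these two rows, we see that $g$ has the same type for $\yy$ and $\yy'$. The profiles agree since $b$ has type $0$.

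By Theorem~\ref{thm:path}, we can choose $\yy$ equivalent to its shift. All the $Y_i$'s then have the same profile. In each $Y_i$, there is a crown whose rows have equal profiles. For $u\geq3$, this is the induction hypothesis, since the types defined by a crown of $\HH[Y_i]$ are the types of $\yy$ restricted to $Y_i$. For $u=2$, take the crown given by Theorem~\ref{thm:path}. Adjacent crowns of $\HH[Y_i]$ extend to adjacent refinements, so Lemma~\ref{lem:types} shows that its two rows have the same profile. Each of these crowns leaves $u-1$ vertices of each type $\gamma\in[t]$ uncovered in $Y_i$. The resulting refinement is therefore balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $\xx$ be a balanced crown, tight at $j$, and write the profile of its rows as $\pi=(k_\gamma-1)_{\gamma\in[t]}$. Then $|B_\gamma|=r(k_\gamma-1)+r-1=rk_\gamma-1$. Put $W_i=X_i\setminus V_j$.

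By Lemma~\ref{lem:moves}, any covered vertex of $B_\gamma$ can be exchanged with any uncovered one, and any vertex of $V_j$ of type $0$ can be transferred to any row. By Lemma~\ref{lem:types}, these moves keep the types, so they can be repeated. Since $B_\gamma$ has an uncovered vertex, the exchanges realize every permutation of $B_\gamma$. Consequently, for every $i$ and every $Y\subseteq V_j$ with profile $\pi$, the set $Y\cup W_i$ is a row of a crown equivalent to $\xx$. Hence
\begin{equation}\label{eq:profile}
C(Y\cup W_i)=\varnothing\qquad\mbox{and}\qquad C\big((Y+a)\cup W_i\big)=\{\gamma\}\quad\mbox{for all $a\in B_\gamma\setminus Y$.}
\end{equation}
An edge of $\HH_j$ that fits no color would lie in such a $Y$, so the first equality gives (i). The second gives (ii).

Let $e\subseteq V_j\cup W_i$ be as in (iii), and suppose that it does not fit $\gamma=c(e)$. Then $|B_\gamma\setminus e|\geq(r-1)k_\gamma$, and $|B_\delta\setminus e|\geq(r-1)(k_\delta-1)$ for all $\delta$. So $\bigcup_\delta B_\delta\setminus e$ contains $r-1$ disjoint sets, each with $k_\gamma$ vertices in $B_\gamma$ and $k_\delta-1$ vertices in every other $B_\delta$. Pair them with the sets $W_m$ for $m\neq i$. By~\eqref{eq:profile}, we get $r-1$ edges of color $\gamma$, disjoint from each other and from $e$, a contradiction.

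Finally, suppose that the other factors are complete and uniform, and let $e$ be any edge of $\HH$. Let $\ell\neq j$, and let $k$ be the size of the edges of $\HH_\ell$. Since $t\geq3$, we have $n_\ell\geq d+r(k-1)>rk$. So some row always has more than $k$ vertices in $V_\ell$, and by Lemma~\ref{lem:moves}(b) any of them can be transferred. To bring a vertex $b\in e\cap V_\ell$ to the first row, we first give its row, if necessary, a vertex of $V_\ell\setminus e$ from a row with such a surplus. We then transfer $b$. Repeating this, we reach an equivalent crown whose first row contains $e\setminus V_j$. It is balanced with the same blocks, and the previous paragraph applies to it.
\end{proof}

\subsection{Sharpness and an open question}\label{subsec:sharp}

Corollary~\ref{cor:char} is false for $r=2$ and every $t$. Let $\HH$ consist of the Fano plane and $t-1$ further vertices, each forming an edge. Then $\chi(\KG^2(\HH))=\cd_2(\HH)=t$. Each edge of size one would have to be a block, so every line would have at least $k$ points in the last block, of size $2k-1$. But a line has on average at most $\frac37(2k-1)<k$ points in it.

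To see that the bound in (iii) is optimal, we first note that the blocks leave no choice.

\begin{proposition}\label{prop:unique}
For $s=1$, only one block system satisfies {\rm(ii)} and {\rm(iii)} for a given coloring.
\end{proposition}

\begin{proof}
Let $(B_\delta)$ and $(B'_\delta)$ be two such systems, and suppose that $B'_\gamma\not\subseteq B_\gamma$. Consider the weightings $z:\bigcup_\delta B'_\delta\to[0,1]$, extended by $0$, with
$$z(B'_\gamma)=k'_\gamma,\qquad z(B'_\delta)=k'_\delta-1\ \mbox{ for $\delta\neq\gamma$},\qquad z(B_\delta)\leq k_\delta\ \mbox{ for all $\delta$}.$$
The weighting that satisfies the equalities and is constant on each $B'_\delta$ equals $\frac1r+\frac1{r|B'_\gamma|}$ on $B'_\gamma$, and is at most $\frac1r$ elsewhere. So it satisfies the inequalities, strictly for $\delta=\gamma$. The constraints come from two families of disjoint sets, so they are totally unimodular. Hence there is a $0/1$ solution with $z(B_\gamma)<k_\gamma$. By (ii) and (iii) for the second system, its support contains an edge of color $\gamma$. This contradicts (iii) for the first system. Thus $B'_\gamma\subseteq B_\gamma$, and we conclude by symmetry.
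\end{proof}

Now take a block system with $(k_1,k_2,k_3)=(1,2,r)$, and let $\HH$ be the complete $(r+1)$-uniform hypergraph on its union. Its defect is $3(r-1)$. Give color $1$ to one edge $e\subseteq B_2$, and give every other edge the largest color that it fits. An edge of color $1$ other than $e$ meets $B_1$, and it meets $B_2$ if it has only one vertex in $B_1$. As $|B_1|=r-1$ and $|B_2\setminus e|=r-2$, the coloring is proper. The blocks satisfy (ii) and (iii), so they are the only possible ones. Yet $|e\cap B_2|=k_2+r-1$, and $e$ does not fit its color. \\

Our structural results concern colorings that attain the lower bound without rounding. When $r-1$ does not divide the defect, Corollary~\ref{cor:circ} gives only $\chi_c(\KG^r(\HH))\geq\lfloor\cd_r(\HH)/(r-1)\rfloor$. By Proposition~\ref{prop:nondiv}, the floor cannot be replaced by a ceiling. We do not know whether it can simply be removed.

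\begin{thebibliography}{99}

\bibitem{AH15} M.~Alishahi and H.~Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, {\em J. Combin. Theory Ser. B} 115 (2015).

\bibitem{AHM17} M.~Alishahi, H.~Hajiabolhassan, and F.~Meunier, Strengthening topological colorful results for graphs, {\em European J. Combin.} 64 (2017); arXiv:1606.02544.

\bibitem{AFL86} N.~Alon, P.~Frankl, and L.~Lov\'asz, The chromatic number of Kneser hypergraphs, {\em Trans. Amer. Math. Soc.} 298 (1986).

\bibitem{BMS09} R.~C. Brewster, G.~MacGillivray, and L.~Shepherd, The circular chromatic number of hypergraphs, {\em Discrete Math.} 309 (2009).

\bibitem{CLZ13} G.~J. Chang, D.~D.-F. Liu, and X.~Zhu, A short proof for Chen's alternative Kneser coloring lemma, {\em J. Combin. Theory Ser. A} 120 (2013).

\bibitem{Ch11} P.-A. Chen, A new coloring theorem of Kneser graphs, {\em J. Combin. Theory Ser. A} 118 (2011).

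\bibitem{Dold83} A.~Dold, Simple proofs of some Borsuk--Ulam results, {\em Contemp. Math.} 19 (1983).

\bibitem{Do88} V.~L. Dol'nikov, A certain combinatorial inequality, {\em Siberian Math. J.} 29 (1988).

\bibitem{GGMS25} L.~Gishboliner, S.~Glock, P.~Michaeli, and A.~Sgueglia, Defect and transference versions of the Alon--Frankl--Lov\'asz theorem, arXiv:2503.05089.

\bibitem{HM16} H.~Hajiabolhassan and F.~Meunier, Hedetniemi's conjecture for Kneser hypergraphs, {\em J. Combin. Theory Ser. A} 143 (2016); arXiv:1410.3021.

\bibitem{JHS97} A.~Johnson, F.~C. Holroyd, and S.~Stahl, Multichromatic numbers, star chromatic numbers and Kneser graphs, {\em J. Graph Theory} 26 (1997).

\bibitem{KLY26} T.~Kan, H.~Lu, and F.~Yuan, Stability and exact extremal colourings for the Alon--Frankl--Lov\'asz bound, arXiv:2611.02885.

\bibitem{Kr92} I.~K\v{r}\'i\v{z}, Equivariant cohomology and lower bounds for chromatic numbers, {\em Trans. Amer. Math. Soc.} 333 (1992); correction, ibid. 352 (2000).

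\bibitem{Lo78} L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\em J. Combin. Theory Ser. A} 25 (1978).

\bibitem{Me11} F.~Meunier, The chromatic number of almost stable Kneser hypergraphs, {\em J. Combin. Theory Ser. A} 118 (2011).

\bibitem{Me14} F.~Meunier, Colorful subhypergraphs in Kneser hypergraphs, {\em Electron. J. Combin.} 21 (2014).

\bibitem{Wa88} J.~W. Walker, Canonical homeomorphisms of posets, {\em European J. Combin.} 9 (1988).

\bibitem{XYZ19} C.~Xu, H.~Yang, and S.~Zhang, On characterizing the critical graphs for matching Ramsey numbers, arXiv:1905.08456.

\bibitem{Zi02} G.~M. Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, {\em Invent. Math.} 147 (2002).

\end{thebibliography}

\end{document}
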